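\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^2}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{Generalized cones via calibration: Short proofs for causality, curvature, and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexander, Graf, Kunzinger and S\"amann proved that a generalized cone $I\times_fX$, with $f$ continuous and $X$ a locally compact length space, is a strongly causal Lorentzian length space, which is regular if $X$ is geodesic. We give a short proof. The Cauchy--Schwarz inequality in $\R^2$ yields a formula for the time separation and identifies all maximal curves, and the axioms can then be read off. No limit curve theorem, semicontinuity of Lorentzian length or perturbation of maximizers is needed. The proof shows that the exact condition on the fiber is local existence of minimizing curves, and that regularity is automatic. The same formula gives the curvature and singularity theorems of these authors, the latter now for continuous warping functions.
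\end{abstract}

\tableofcontents

\section{Introduction}

A generalized cone $I\times_fX$ is the synthetic version of a cosmological spacetime $-dt^2+f(t)^2h$: space is a length space $X$, and the scale factor $f$ need only be continuous. Alexander, Graf, Kunzinger and S\"amann \cite{AGKS} introduced these cones and showed that they are Lorentzian length spaces in the sense of \cite{KS}, although causality theory can break down for general continuous Lorentzian metrics \cite{CG}. Their theorem underlies recent work on Ricci curvature bounds \cite{CKS}, convergence \cite{Ket} and ideal boundaries \cite{BCP}.

The proof in \cite{AGKS} follows the direct method of the calculus of variations. An auxiliary variational length is introduced and identified with the length integral (Prop.~3.14 there). Upper semicontinuity of length and a limit curve theorem follow (Prop.~3.15, Thm.~3.16). Three limiting arguments then compare the two notions of causal curve, produce maximizers, and compare the two notions of length (Lem.~4.4, Props.~4.5 and 4.7). For regularity, one reduces to a two-dimensional spacetime and adapts a perturbation argument of Graf and Ling \cite{GL} (Thm.~3.29, Cor.~3.30). The only other treatment we know is that of Soultanis \cite{Sou}, for more general products. It also rests on limit curves and semicontinuity, and its log-Lipschitz hypothesis excludes general continuous $f$.

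We replace all of these steps by computing the time separation. The method is the classical one of calibration: we use the separated solutions $\int\sqrt{1+c^2/f^2}\,dt-cx$ of the Hamilton--Jacobi equation of $-dt^2+f^2dx^2$. The parameter $c$ is the conserved momentum familiar from cosmology \cite[Ch.~12]{ONe}. It is used in \cite{CRHK} to compute distances in smooth, spatially flat models. For cones, its conservation along timelike maximizers is \cite[Thm.~3.29(v)]{AGKS}, following \cite{AB98}. Our point is to start from the calibration inequality instead. It involves no derivative of $f$, and it does not presuppose that maximizers exist or are timelike.

\subsection{Main results and outline of the paper}

After recalling the definitions, we show in Section \ref{sec-cones} that for any length space $X$ and any $(s,x)\ll(t,y)$ in $I\times_fX$,
\[
 \tau\big((s,x),(t,y)\big)=\min_{c\ge0}\Big(\int_s^t\sqrt{1+c^2/f^2}-c\,d(x,y)\Big).
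\]
Section \ref{sec-lls} deduces the main result, which contains \cite[Thm.~4.8 and Cor.~4.9]{AGKS}.

\begin{mainthm}
Let $X$ be a length space and $f\colon I\to(0,\infty)$ continuous. If $X$ is locally geodesic, in particular if it is locally compact or geodesic, then $I\times_fX$ is a strongly causal, regular Lorentzian length space. Conversely, if $I\times_fX$ is a Lorentzian length space, then $X$ is locally geodesic.
\end{mainthm}

Its proof is complete at the end of Section \ref{sec-lls}. The later sections apply the formula to the other principal results of \cite{AGKS}. Section \ref{sec-curv} transfers curvature bounds between fiber and cone. Section \ref{sec-sing} proves the singularity theorem without assuming $f$ smooth, which addresses a question in \cite[Rem.~6.3]{AGKS}. No result of \cite{AGKS} is used in the proofs.

\subsection{Length spaces and Alexandrov spaces}

An absolutely continuous curve $\beta$ in a metric space $(X,d)$ has a metric derivative $v_\beta$ almost everywhere, and its length is $L^d(\beta)=\int v_\beta$; see \cite[Sec.~1.1]{AGS}. A curve of length $\ell<\infty$ can be \emph{traversed with speed $v$}, for any continuous $v\colon[s,t]\to[0,\infty)$ with integral $\ell$: compose its arclength parametrization with $r\mapsto\int_s^rv$.

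In a \emph{length space}, $d(x,y)$ is the infimum of the lengths of curves from $x$ to $y$. A curve attaining it, possibly a constant one, is \emph{minimizing}. The space is \emph{geodesic} if all pairs of points are joined by minimizing curves. It is \emph{locally geodesic} if each point has a neighborhood in which all pairs are joined by minimizing curves of $X$. Locally compact length spaces are locally geodesic. Indeed, if the closed ball $\bar B_{3r}(x_0)$ is compact, then it contains all curves of length less than $2r$ between points of $B_r(x_0)$, and the Arzel\`a--Ascoli theorem provides a shortest one \cite[Sec.~2.5]{BBI}.

Let $\M(K)$ be the complete simply connected surface of curvature $K$. A geodesic space has \emph{curvature bounded below (above) by $K$} if each point has a neighborhood with the following property. In every geodesic triangle there, the distance from a vertex to a point of the opposite side is at least (at most) the corresponding distance in a triangle of $\M(K)$ with the same side lengths. It is standard that applying this twice gives, on a smaller neighborhood, the same inequality for any two points on the sides \cite[Ch.~4]{BBI}.

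\subsection{Lorentzian length spaces}

The following notions are from \cite{KS}. All causal curves are taken to be future directed.

A \emph{Lorentzian pre-length space} is a metric space $(Y,D)$ with a preorder $\le$, a transitive relation $\ll$ contained in $\le$, and a lower semicontinuous $\tau\colon Y\times Y\to[0,\infty]$. One requires that $\tau(p,q)>0$ exactly when $p\ll q$, and that $\tau(p,m)+\tau(m,q)\le\tau(p,q)$ whenever $p\le m\le q$. Put $I^+(p)=\{q:p\ll q\}$ and $I^-(p)=\{q:q\ll p\}$. The space is \emph{strongly causal} if the diamonds $I^+(p)\cap I^-(q)$ generate its topology.

A locally Lipschitz curve $\gamma$ that is constant on no subinterval is \emph{$\le$-causal} if $\gamma(u)\le\gamma(u')$ for all $u<u'$. It is \emph{$\ll$-timelike} if $\gamma(u)\ll\gamma(u')$ for all $u<u'$, and \emph{null} if this holds for no such pair. On a compact interval, its length $L_\tau(\gamma)$ is the infimum of $\sum_i\tau(\gamma(u_i),\gamma(u_{i+1}))$ over all partitions. Refining a partition does not increase the sum, so $L_\tau$ is additive. The curve is \emph{maximal} if $L_\tau(\gamma)$ equals the time separation of its endpoints.

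A Lorentzian pre-length space is a \emph{Lorentzian length space} if
\begin{enumerate}[label=(L\arabic*)]
\item any two distinct points $p\le q$ are joined by a $\le$-causal curve, which can be chosen $\ll$-timelike if $p\ll q$, and $\tau(p,q)$ is the supremum of $L_\tau$ over all $\le$-causal curves from $p$ to $q$,
\end{enumerate}
and each point has an open neighborhood $\Omega$ such that
\begin{enumerate}[label=(L\arabic*),start=2]
\item the relation $\le$ is closed in $\bar\Omega\times\bar\Omega$;
\item the $\le$-causal curves in $\Omega$ have uniformly bounded $D$-length;
\item $I^\pm(p)\cap\Omega\ne\emptyset$ for all $p\in\Omega$, and some continuous $\omega\colon\Omega\times\Omega\to[0,\infty)$ makes $\Omega$, with the restricted metric and relations, a Lorentzian pre-length space;
\item for distinct $p\le q$ in $\Omega$ there is a longest curve $\gamma_{pq}$ among the $\le$-causal curves from $p$ to $q$ in $\Omega$, and $L_\tau(\gamma_{pq})=\omega(p,q)\le\tau(p,q)$.
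\end{enumerate}
It is \emph{regular} if one can also arrange that
\begin{enumerate}[label=(L\arabic*),start=6]
\item for $p\ll q$ the curve $\gamma_{pq}$ is $\ll$-timelike and strictly longer than every $\le$-causal curve from $p$ to $q$ in $\Omega$ that contains a null segment.
\end{enumerate}

A \emph{timelike triangle} consists of points $p_1\ll p_2\ll p_3$ and three maximal curves joining them. Let $\LL(K)$ be the simply connected two-dimensional de Sitter, Minkowski or anti-de Sitter space of curvature $K$, with time separation $\bar\tau$. A \emph{comparison triangle} is a timelike triangle in $\LL(K)$ with the same side lengths. Points on matching sides \emph{correspond} if they have the same time separation from the past endpoint. The size restrictions of \cite[Lem.~4.6]{KS}, which ensure that comparison triangles exist, hold whenever $\tau(p_1,p_3)<\pi/\sqrt{|K|}$ (read as $\infty$ if $K=0$).

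The space has \emph{timelike curvature bounded below (above) by $K$} if each point has a \emph{comparison neighborhood} $U$. This means that $\tau$ is finite and continuous on $U\times U$, that points $p\ll q$ of $U$ are joined by a maximal curve in $U$, and that $\tau(p,q)\le\bar\tau(\bar p,\bar q)$ (respectively $\ge$) for all $p,q$ on any timelike triangle in $U$ obeying the size restrictions. Here $\bar p,\bar q$ are the corresponding points.

\section{Generalized cones}\label{sec-cones}

From now on $I\subseteq\R$ is an open interval, $f\colon I\to(0,\infty)$ is continuous, and $(X,d)$ is a length space.

\begin{defi}[\cite{AGKS}]
The \emph{generalized cone} $Y=I\times_fX$ is $I\times X$ with the metric $D((s,x),(t,y))=|s-t|+d(x,y)$ and the following structure. An absolutely continuous curve $\gamma=(\alpha,\beta)$ with $\dot\alpha>0$ a.e.\ is \emph{causal} if $(f\circ\alpha)v_\beta\le\dot\alpha$ a.e., and \emph{timelike} if the inequality is strict a.e. Its \emph{length} is
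\[
 L(\gamma)=\int\sqrt{\dot\alpha^2-(f\circ\alpha)^2v_\beta^2}\,.
\]
We write $p\ll q$ if a timelike curve runs from $p$ to $q$, and $p\le q$ if a causal curve does or $p=q$. The \emph{time separation} $\tau(p,q)$ is the supremum of $L$ over all causal curves from $p$ to $q$, with $\sup\emptyset=0$.
\end{defi}

Let $\eta$ be a primitive of $1/f$, the \emph{conformal time}. Along a causal curve $v_\beta\le(\eta\circ\alpha)'$, so $\tilde\beta=\beta\circ\alpha^{-1}$ satisfies
\begin{equation}\label{eq-lip}
 d(\tilde\beta(r),\tilde\beta(r'))\le\eta(r')-\eta(r)\qquad(r\le r').
\end{equation}
In particular $\tilde\beta$ is locally Lipschitz. Corresponding arcs of $\beta$ and $\tilde\beta$ have equal length, so $v_\beta=(v_{\tilde\beta}\circ\alpha)\dot\alpha$ a.e. Thus the substitution $r=\alpha(u)$ preserves $L$ and the properties of being causal or timelike. We therefore always write causal curves as graphs:
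\[
 \gamma(r)=(r,\beta(r)),\qquad v_\beta\le1/f,\qquad L(\gamma)=\int\sqrt{1-f^2v_\beta^2}\,.
\]
Throughout, $p=(s,x)$ and $q=(t,y)$. We first describe the causal relations in conformal time, as is done in \cite{SV} and \cite[Prop.~3.22, Cor.~3.24]{AGKS}.

\begin{lem}[Causal relations and push-up]\label{lem-rel}\
\begin{enumerate}
\item $p\le q$ if and only if some curve from $x$ to $y$ has length at most $\eta(t)-\eta(s)$.
\item $p\ll q\iff\tau(p,q)>0\iff d(x,y)<\eta(t)-\eta(s)$. In particular, $\ll$ is open.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\le s$ both claims are clear, so let $s<t$. A causal curve $\gamma$ from $p$ to $q$ has $L^d(\beta)=\int_s^tv_\beta\le\eta(t)-\eta(s)$, with strict inequality if $L(\gamma)>0$. Conversely, take a curve from $x$ to $y$ of length $\lambda(\eta(t)-\eta(s))$, where $0\le\lambda\le1$, and traverse it with speed $\lambda/f$. Its graph is causal, and timelike if $\lambda<1$. Finally, timelike curves have positive length.
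\end{proof}

For $c\ge0$ set
\[
 H_c(s,t)=\int_s^t\sqrt{1+c^2/f^2}\,,\qquad w_c=\frac{c}{f\sqrt{f^2+c^2}}\,.
\]
At each point of $I$, the map $c\mapsto w_c$ is an increasing homeomorphism of $[0,\infty)$ onto $[0,1/f)$. For $0\le v\le1/f$, the Cauchy--Schwarz inequality for the unit vector $(\sqrt{1-f^2v^2},fv)$ and the vector $(1,c/f)$ says that
\begin{equation}\label{eq-cs}
 \sqrt{1-f^2v^2}\le\sqrt{1+c^2/f^2}-cv,\qquad\text{with equality iff }v=w_c.
\end{equation}
If $v=1/f$, the right side is at most $f/(2c)$ for $c>0$. Hence, for all $0\le v\le 1/f$,
\begin{equation}\label{eq-inf}
 \sqrt{1-f^2v^2}=\inf_{c\ge0}\Big(\sqrt{1+c^2/f^2}-cv\Big).
\end{equation}
Integrating \eqref{eq-cs} along a causal curve $\gamma$ from $p$ to $q$ gives the \emph{calibration inequality}
\begin{equation}\label{eq-cal}
 L(\gamma)\le H_c(s,t)-c\,L^d(\beta)\le H_c(s,t)-c\,d(x,y)\qquad(c\ge0).
\end{equation}
The first step is an equality if and only if $v_\beta=w_c$ a.e.

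\begin{thm}[Time separation and maximizers]\label{thm-tau}
Let $p\ll q$. There is a unique $c\ge0$ with $\int_s^tw_c=d(x,y)$, and
\begin{equation}\label{eq-tau}
 \tau(p,q)=H_c(s,t)-c\,d(x,y)=\int_s^t\frac{f}{\sqrt{f^2+c^2}}\,.
\end{equation}
The causal curves from $p$ to $q$ of length $\tau(p,q)$ are exactly the graphs of the minimizing curves from $x$ to $y$, traversed with speed $w_c$. All of them are timelike.
\end{thm}
\begin{proof}
The map $c\mapsto\int_s^tw_c$ is an increasing homeomorphism of $[0,\infty)$ onto $[0,\eta(t)-\eta(s))$. By Lemma \ref{lem-rel} this interval contains $d(x,y)$, which determines $c$. Choose curves from $x$ to $y$ whose lengths $\ell_n$ lie in the same interval and tend to $d(x,y)$. Then $\ell_n=\int_s^tw_{c_n}$ with $c_n\to c$. Traversed with speed $w_{c_n}$, these curves have causal graphs of length
\[
 H_{c_n}(s,t)-c_n\ell_n\longrightarrow H_c(s,t)-c\,d(x,y).
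\]
Together with \eqref{eq-cal} this proves the first equality in \eqref{eq-tau}. The second is the integral of \eqref{eq-cs} for $v=w_c$.

Consequently $L(\gamma)=\tau(p,q)$ holds exactly when both steps of \eqref{eq-cal} are equalities. The first is one exactly when $v_\beta=w_c$ a.e. In that case $L^d(\beta)=d(x,y)$, so the second is one too. Such a curve is timelike since $w_c<1/f$.
\end{proof}

\begin{cor}\label{cor-cont}
The function $\tau$ is finite and continuous on $Y\times Y$.
\end{cor}
\begin{proof}
For $s<t$, the integral $\int_s^tw_c$ is continuous in $(s,t,c)$ and strictly increasing in $c$. So $c$, and by \eqref{eq-tau} also $\tau$, is continuous on the open set $\{p\ll q\}$. Outside this set $\tau=0$. If $p_n\ll q_n$ and $(p_n,q_n)$ tends to a boundary point $(p,q)$, then $d(x,y)=\eta(t)-\eta(s)$. For every $c>0$, \eqref{eq-cal} then gives
\[
 \limsup_n\tau(p_n,q_n)\le\int_s^t\Big(\sqrt{1+c^2/f^2}-c/f\Big)\le\frac1{2c}\int_s^tf.
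\]
Now let $c\to\infty$.
\end{proof}

\section{Generalized cones as Lorentzian length spaces}\label{sec-lls}

Concatenation of curves shows that $\le$ and $\ll$ are transitive and that $\tau$ satisfies the reverse triangle inequality. By Lemma \ref{lem-rel} and Corollary \ref{cor-cont}, $Y$ is thus a Lorentzian pre-length space. We next check that the curves and lengths defined by this structure are the original ones. For the lengths we differentiate $\tau$ along the curve, as one does to define the metric derivative, or the causal speed of \cite{Oct}.

\begin{prop}\label{prop-len}
Up to parametrization, the $\le$-causal curves are exactly the causal curves, and $L_\tau=L$. Timelike curves are $\ll$-timelike.
\end{prop}
\begin{proof}
A causal (timelike) graph is $\le$-causal ($\ll$-timelike) by the definition of the relations. Along a $\le$-causal curve the time coordinate increases strictly, so the curve is a reparametrized graph. By Lemma \ref{lem-rel}(i) this graph satisfies \eqref{eq-lip}, hence is causal.

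Let $\gamma(r)=(r,\beta(r))$, $r\in[s,t]$, be causal. Since $L$ is additive and bounded by $\tau$ on each segment, $L(\gamma)\le L_\tau(\gamma)$. For the converse put $\mu(r)=L_\tau(\gamma|_{[s,r]})$, with $\mu(s)=0$. Additivity of $L_\tau$ and \eqref{eq-cal} give, for $r<r'$ and all $c\ge0$,
\[
 0\le\mu(r')-\mu(r)\le\tau(\gamma(r),\gamma(r'))\le H_c(r,r')-c\,d(\beta(r),\beta(r')).
\]
Taking $c=0$ shows that $\mu$ is $1$-Lipschitz. At any $r$ where $\mu'$ and $v_\beta$ exist, divide by $r'-r$ and let $r'\searrow r$. This gives $\mu'\le\sqrt{1+c^2/f^2}-cv_\beta$ for all $c\ge0$, so $\mu'\le\sqrt{1-f^2v_\beta^2}$ by \eqref{eq-inf}. Integration yields $L_\tau(\gamma)\le L(\gamma)$.
\end{proof}

\begin{thm}\label{thm-main}
Let $X$ be a length space and $f\colon I\to(0,\infty)$ continuous. If $X$ is locally geodesic, in particular if it is locally compact or geodesic, then $I\times_fX$ is a strongly causal, regular Lorentzian length space. Conversely, if $I\times_fX$ is a Lorentzian length space, then $X$ is locally geodesic.
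\end{thm}
\begin{proof}
Property (L1) follows from Proposition \ref{prop-len} and the definitions of $\le$, $\ll$ and $\tau$. Fix $(t_0,x_0)\in Y$. The open sets
\[
 \Omega_\eps(t_0,x_0)=\{(t,y):|\eta(t)-\eta(t_0)|+d(x_0,y)<\eps\}
\]
form a neighborhood base at this point. For small $\eps$ define $t_\pm\in I$ by $\eta(t_\pm)=\eta(t_0)\pm\eps$. By Lemma \ref{lem-rel}(ii),
\[
 \Omega:=\Omega_\eps(t_0,x_0)=I^+((t_-,x_0))\cap I^-((t_+,x_0)).
\]
As all diamonds are open, $Y$ is strongly causal. By the reverse triangle inequality, $\Omega$ contains every causal curve whose endpoints lie in $\Omega$.

Choose $\eps$ so small that any two points of $\bar B_\eps(x_0)$ are joined by a minimizing curve. By Lemma \ref{lem-rel}(i), on $\bar\Omega$ the relation $p\le q$ is then the closed condition $d(x,y)\le\eta(t)-\eta(s)$. This is (L2). Causal curves in $\Omega$ have $D$-length at most $t_+-t_-+2\eps$, which is (L3). For (L4), take $\omega=\tau|_{\Omega\times\Omega}$ and note that the vertical lines $r\mapsto(r,x)$ are timelike.

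Now let $p\le q$ be distinct points of $\Omega$. If $\tau(p,q)=0$, every causal curve from $p$ to $q$ is maximal. If $p\ll q$, then by Theorem \ref{thm-tau} a maximal curve exists, and all maximal curves are timelike. A curve containing a null segment is therefore strictly shorter. All these curves lie in $\Omega$, so (L5) and (L6) hold.

Conversely, suppose that (L2) holds near $(t_0,x_0)$. For $x,y$ close to $x_0$, define $t$ by $\eta(t)=\eta(t_0)+d(x,y)$. Then $(t_0,x)\ll(t',y)$ for all $t'>t$, and so $(t_0,x)\le(t,y)$. By Lemma \ref{lem-rel}(i), some curve from $x$ to $y$ has length at most $d(x,y)$.
\end{proof}

\section{Curvature bounds}\label{sec-curv}

Lemma \ref{lem-rel} and Theorem \ref{thm-tau} show that
\begin{equation}\label{eq-T}
 \tau((s,x),(t,y))=T(s,t,d(x,y)),
\end{equation}
where the function $T$ depends on $f$ but not on $X$. By the last expression in \eqref{eq-tau}, $T(s,t,\cdot)$ is non-increasing, and strictly decreasing where it is positive. We combine this with the lifting of triangles used in \cite{AGKS} to recover Theorems 5.3 and 5.7 of that paper.

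\begin{thm}\label{thm-curv}
Let $X$ be geodesic, $K,K'\in\R$, $Y=I\times_fX$ and $Y'=I\times_f\M(K)$.
\begin{enumerate}
\item If $X$ has curvature bounded below (above) by $K$, then a lower (upper) timelike curvature bound $K'$ for $Y'$ is also one for $Y$.
\item If $K'$ is a lower (upper) timelike curvature bound for $Y$ and an upper (lower) one for $Y'$, then $X$ has curvature bounded below (above) by $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $(t_0,x_0)\in Y$, $o\in\M(K)$ and a small $\eps>0$. Let $\Delta$ be a timelike triangle with vertices $p_i=(t_i,x_i)$ in $\Omega=\Omega_\eps(t_0,x_0)$. It lies in $\Omega$, and by Theorem \ref{thm-tau} it projects to a possibly degenerate geodesic triangle in $B_\eps(x_0)$. Take a triangle $x_1'x_2'x_3'$ in $\M(K)$ with the same side lengths as the projection and with $x_1'=o$. By Theorem \ref{thm-tau} it lifts to a timelike triangle $\Delta'$ with vertices $p_i'=(t_i,x_i')$. This lies in $\Omega_{5\eps}(t_0,o)\subseteq Y'$. So, for $\eps$ small enough independently of $\Delta$, all these triangles obey the size restrictions and lie in neighborhoods where the assumed comparisons hold.

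The sides $p_ip_j$ and $p_i'p_j'$ have the same parameter $c$. On both, the point at time $r$ has fiber distance $\int_{t_i}^rw_c$ and time separation $\int_{t_i}^rf/\sqrt{f^2+c^2}$ from the past endpoint. Hence $\Delta$ and $\Delta'$ have a common comparison triangle in $\LL(K')$. Points $p=(s,x)\in\Delta$ and $p'=(s,x')\in\Delta'$ on matching sides correspond to the same point $\bar p$ of it, and $x'$ corresponds to $x$. We now treat the first alternative in each claim. For the second, reverse the comparison inequalities.

(i) For $p=(s,x)$ and $q=(t,y)$ on $\Delta$ we have $d(x,y)\ge d(x',y')$, so by \eqref{eq-T}
\[
 \tau(p,q)\le\tau_{Y'}(p',q')\le\bar\tau(\bar p,\bar q).
\]
The other properties of a comparison neighborhood were verified for $\Omega$ in the proof of Theorem \ref{thm-main}.

(ii) Let $x_1x_2x_3$ be any geodesic triangle in $B_{\eps/4}(x_0)$, and define $t_i$ by $\eta(t_i)=\eta(t_0)+(i-2)\eps/2$. The points $p_i=(t_i,x_i)$ lie in $\Omega$ and satisfy $p_1\ll p_2\ll p_3$. By Theorem \ref{thm-tau}, the given triangle is thus the projection of some $\Delta$ as above. A point $y$ on the side $x_2x_3$ is the projection of a point $q$ on the side $p_2p_3$, and
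\[
 \tau(p_1,q)\le\bar\tau(\bar p_1,\bar q)\le\tau_{Y'}(p_1',q').
\]
Both outer terms are positive, so strict monotonicity in \eqref{eq-T} gives $d(x_1,y)\ge d(x_1',y')$.
\end{proof}

\begin{rem}
For $f(t)=t$ on $(0,\infty)$ and $K=-1$, the space $Y'$ is the open future cone in three-dimensional Minkowski space. Taking $K'=0$ gives the statement of \cite[Thm.~2.5]{AGKS} for Minkowski cones with the vertex removed.
\end{rem}

\section{Synthetic singularity theorems}\label{sec-sing}

For smooth $f$, the next result is \cite[Thm.~6.2]{AGKS}, where it is derived from a strict form of the shape operator comparison of \cite{AB08}. We instead apply \eqref{eq-tau} to thin triangles. One-point fibers have to be excluded, since then $Y$ does not depend on $f$.

Let $\sn$ solve $\sn''=K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$. Consider a timelike triangle $\bar p\ll\bar m\ll\bar q$ in $\LL(K)$ with sides $A=\bar\tau(\bar p,\bar m)$, $B=\bar\tau(\bar m,\bar q)$ and $C=\bar\tau(\bar p,\bar q)<\pi/\sqrt{|K|}$, and with hyperbolic angle $\theta$ at $\bar p$. The law of cosines (see \cite[Sec.~2]{BS}) can be written as
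\begin{equation}\label{eq-cos}
 \frac1{\sn C}\int_B^{C-A}\sn=(\cosh\theta-1)\sn A .
\end{equation}
For $K=0$ this is $B^2=A^2+C^2-2AC\cosh\theta$.

\begin{thm}\label{thm-conc}
Let $X$ be geodesic with more than one point, and let $f$ be continuous. If $Y$ has timelike curvature bounded below (above) by $K$, then $f''\le Kf$ (respectively $f''\ge Kf$) in the sense of distributions.
\end{thm}
\begin{proof}
We treat the lower bound. For the upper bound, reverse the comparison inequality and its consequences. Put $F(s,t)=\int_s^tf^{-2}$. For fixed $s<t$ and $c\to0$ we have $\int_s^tw_c=cF(s,t)+O(c^3)$, while the last term of \eqref{eq-tau} is $t-s-c^2F(s,t)/2+O(c^4)$. Therefore
\begin{equation}\label{eq-exp}
 T(s,t,\ell)=t-s-\frac{\ell^2}{2F(s,t)}+O(\ell^4)\qquad(\ell\to0).
\end{equation}

Fix $(t_0,x)\in Y$ and a diamond $\Omega=\Omega_\eps(t_0,x)$ inside a comparison neighborhood. Let $J\ni t_0$ be an open interval of length less than $\pi/\sqrt{|K|}$ with $J\times\{x\}\subseteq\Omega$. Take $t_1<t_2<t_3<t_4$ in $J$ and $y\in X$ with $\ell=d(x,y)>0$ small. Put $p_2=(t_2,y)$, and $p_j=(t_j,x)$ for $j\neq2$. Then $p_1p_2p_4$ is a timelike triangle in $\Omega$ whose longest side is vertical and contains $p_3$. For $j=3,4$ set
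\[
 A=\tau(p_1,p_2),\quad B_j=\tau(p_2,p_j),\quad C_j=t_j-t_1,\quad Q_j=\frac1{\sn C_j}\int_{B_j}^{C_j-A}\sn .
\]
By \eqref{eq-exp} and $F(t_1,t_2)+F(t_2,t_j)=F(t_1,t_j)$,
\begin{equation}\label{eq-Q}
 \lim_{\ell\to0}\frac{2F(t_1,t_2)}{\ell^2}\,Q_j
 =\frac{F(t_1,t_j)\sn(t_j-t_2)}{F(t_2,t_j)\sn(t_j-t_1)}
 =e^{\phi(t_1,t_j)-\phi(t_2,t_j)},
\end{equation}
where $\phi(s,t)=\log\big(F(s,t)/\sn(t-s)\big)$.

In particular $Q_4\to0$, so by \eqref{eq-cos} the angle of the comparison triangle at $\bar p_1$ tends to $0$. Since also $A\to t_2-t_1<C_3$, we have $\bar p_2\ll\bar p_3$ for small $\ell$. The triangles $\bar p_1\bar p_2\bar p_3$ and $\bar p_1\bar p_2\bar p_4$ have the same right side in \eqref{eq-cos}. Thus the curvature bound $B_3\le\bar\tau(\bar p_2,\bar p_3)$ gives $Q_3\ge Q_4$. By \eqref{eq-Q}, $\phi(t_1,t)-\phi(t_2,t)$ is then non-increasing in $t>t_2$. Hence, for $s<t$ in $J$,
\[
 0\le\partial_s\partial_t\phi(s,t)=\frac1{f(s)^2f(t)^2F(s,t)^2}-\frac1{\sn(t-s)^2}\,.
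\]
These derivatives exist for continuous $f$. We have shown that
\begin{equation}\label{eq-two}
 f(s)f(t)\int_s^tf^{-2}\le\sn(t-s).
\end{equation}

A positive solution $g$ of $g''=Kg$ satisfies \eqref{eq-two} with equality, because both sides then solve the same initial value problem in $t$. Given $[r-h,r+h]\subseteq J$, let $g$ be the solution on this interval that agrees with $f$ at the endpoints. It exists and is positive because $J$ is short. The endpoints $s,t$ of a component of $\{f<g\}$ would violate \eqref{eq-two}, so $f\ge g$. Consequently
\[
 f(r+h)+f(r-h)=2\sn'(h)\,g(r)\le2\sn'(h)\,f(r).
\]
Subtract $2f(r)$, divide by $h^2$ and let $h\to0$ in the sense of distributions. As $2\sn'(h)=2+Kh^2+O(h^4)$, we obtain $f''\le Kf$ on $J$.
\end{proof}

The passage from \eqref{eq-Q} to concavity is a form of the link between cross-ratios and the Schwarzian derivative, here of $\int f^{-2}$, that is familiar from one-dimensional dynamics \cite{MvS}. The following corollary contains \cite[Cor.~6.4]{AGKS}. For diameter bounds beyond the setting of cones, see \cite{BNR}.

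\begin{cor}
Let $X$ be geodesic with more than one point, let $f$ be continuous, and suppose that $Y=(a,b)\times_fX$ has timelike curvature bounded below by $K$.
\begin{enumerate}
\item If $K<0$, then $\tau\le b-a\le\pi/\sqrt{-K}$.
\item If $K=0$ and $f$ is not constant, then $a$ or $b$ is finite.
\end{enumerate}
Thus the inextendible timelike geodesics $r\mapsto(r,x)$ have finite length in both time directions in case (i), and in at least one in case (ii).
\end{cor}
\begin{proof}
Vertical lines are maximal and parametrized by length (the case $c=0$ of Theorem \ref{thm-tau}), and they have no endpoints in $Y$. By \eqref{eq-tau}, $\tau\le b-a$.

(i) Let $k=\sqrt{-K}$ and suppose that $[s,s+\pi/k]\subseteq(a,b)$. By Theorem \ref{thm-conc}, mollifying $f$ gives a smooth $u>0$ on this interval with $u''+k^2u\le0$. Integration by parts yields the contradiction
\[
 0\ge\int_s^{s+\pi/k}(u''+k^2u)(r)\sin(k(r-s))\,dr=k\big(u(s)+u(s+\pi/k)\big)>0.
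\]

(ii) By Theorem \ref{thm-conc}, $f$ is concave, and a positive concave function on $\R$ is constant.
\end{proof}

\section{Conclusion and outlook}

The single inequality \eqref{eq-cs} has given the value and continuity of $\tau$, the existence and causal character of maximal curves, and the identity $L=L_\tau$. Local compactness serves only to supply minimizing curves in the fiber, and smoothness of $f$ is not needed anywhere.

The argument does depend on the conserved quantity $c$. It would be interesting to know whether approximate calibrations can take its place for the products of \cite{Sou}, where the metric of the fiber varies with time in a more general way.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AB98} S.~B. Alexander and R.~L. Bishop. Warped products of Hadamard spaces. \emph{Manuscripta Math.} 96 (1998).

\bibitem{AB08} S.~B. Alexander and R.~L. Bishop. Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds. \emph{Comm. Anal. Geom.} 16 (2008).

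\bibitem{AGKS} S.~B. Alexander, M.~Graf, M.~Kunzinger and C.~S\"amann. Generalized cones as Lorentzian length spaces: Causality, curvature, and singularity theorems. \emph{Comm. Anal. Geom.} 31 (2023). arXiv:1909.09575.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2005.

\bibitem{Oct} T.~Beran, M.~Braun, M.~Calisti, N.~Gigli, R.~J. McCann, A.~Ohanyan, F.~Rott and C.~S\"amann. A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes. arXiv:2408.15968.

\bibitem{BNR} T.~Beran, L.~Napper and F.~Rott. Alexandrov's patchwork and the Bonnet--Myers theorem for Lorentzian length spaces. arXiv:2302.11615.

\bibitem{BS} T.~Beran and C.~S\"amann. Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds. arXiv:2204.09491.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. Amer. Math. Soc., 2001.

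\bibitem{BCP} S.~Burgos, M.~Che and M.~Prados-Abad. Timelike ideal boundary of non-positively curved Lorentzian spaces. arXiv:2606.02496.

\bibitem{CKS} M.~Calisti, C.~Ketterer and C.~S\"amann. Generalized cones admitting a curvature-dimension condition. arXiv:2506.02723.

\bibitem{CG} P.~T. Chru\'sciel and J.~D.~E. Grant. On Lorentzian causality with continuous metrics. \emph{Classical Quantum Gravity} 29 (2012).

\bibitem{CRHK} W.~J. Cunningham, D.~Rideout, J.~Halverson and D.~Krioukov. Exact geodesic distances in FLRW spacetimes. arXiv:1705.00730.

\bibitem{GL} M.~Graf and E.~Ling. Maximizers in Lipschitz spacetimes are either timelike or null. \emph{Classical Quantum Gravity} 35 (2018).

\bibitem{Ket} C.~Ketterer. Convergence of Lorentzian spaces and curvature bounds for generalized cones. arXiv:2605.11271.

\bibitem{KS} M.~Kunzinger and C.~S\"amann. Lorentzian length spaces. \emph{Ann. Global Anal. Geom.} 54 (2018), 399--447.

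\bibitem{MvS} W.~de Melo and S.~van Strien. \emph{One-Dimensional Dynamics}. Springer, 1993.

\bibitem{ONe} B.~O'Neill. \emph{Semi-Riemannian Geometry with Applications to Relativity}. Academic Press, 1983.

\bibitem{SV} C.~Sormani and C.~Vega. Null distance on a spacetime. \emph{Classical Quantum Gravity} 33 (2016).

\bibitem{Sou} E.~Soultanis. Generalized products and Lorentzian length spaces. arXiv:2311.10691.

\end{thebibliography}
\end{document}
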